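\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\title{Unitary and Euclidean Structures on a Representation of a Quiver}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\vin}{^{\rm in}}
\newcommand{\vout}{^{\rm out}}

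\begin{document}
\maketitle

\begin{abstract}
A representation of a quiver becomes unitary (Euclidean) once inner
products are chosen in its spaces. We determine exactly which
representations can be made orthogonally indecomposable in this way. The
answer consists of a rank inequality at each vertex, the connectedness of a
graph, and one series of exceptions. It contains Sergeichuk's description of
the dimensions of indecomposable unitary representations and Hsin's
description of the matrices similar to irreducible ones, and it applies to
quivers with arbitrary relations. We also show that the unitary
representations in an isomorphism class are classified by the unitary
representations of an explicit graph, and we count their parameters.
\end{abstract}

\section{Introduction}

Let $Q$ be a quiver with vertices $1,\dots,p$. A {\it representation} $A$ of
$Q$ consists of finite dimensional complex or real spaces $A_i$ and of linear
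mappings $A_\alpha:A_i\to A_j$, one for each arrow $\alpha:i\to j$. It is
{\it unitary} ({\it Euclidean}) if its spaces carry inner products. Such
representations can be compared up to isomorphism, written $A\cong B$, or up
to isometry, written $A\simeq B$. Accordingly, a nonzero representation is
{\it linearly indecomposable} if it is not a direct sum of two nonzero
subrepresentations, and {\it unitarily indecomposable} if it is not an
orthogonal direct sum of two nonzero subrepresentations. The second property
is much weaker than the first and depends on the inner products.

We study the following question: {\it which isomorphism classes contain a
unitarily indecomposable representation?} Two partial answers are known.

Sergeichuk \cite[Theorem 3.2]{Ser} found the dimensions
$d=(\dim A_1,\dots,\dim A_p)$ in which at least one such class exists. Let
$M_Q$ be the matrix whose $(i,j)$ entry counts the arrows between $i$ and $j$
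in both directions. Apart from the unit vectors and the vectors $(1,1)$
supported on a full subquiver $\bullet\!\to\!\bullet$, these dimensions are
the nonzero $d$ such that $dM_Q\ge d$ and the support of $d$ is connected and
differs from $\bullet$ and $\bullet\!\to\!\bullet$. He also counted the
parameters and proved that Euclidean representations have the same set of
dimensions. Le Bruyn and Procesi \cite{LBP} obtained a closely related
description of the dimensions of simple representations. These theorems
concern the representations in general position. They do not decide the
question for a given representation, or for representations that satisfy
relations.

Hsin \cite{Hsin} answered the question for the quiver with one loop. An
$n\times n$ complex matrix $T$ with $n\ge3$ is similar to a unitarily
indecomposable matrix if and only if it satisfies no quadratic equation and
$\rank(T-\lambda I)\ge n/2$ for all $\lambda\in\CC$.

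We answer the question for every representation of every quiver, over both
fields.

In Section \ref{s2} we classify the inner products on a given representation.
We prove that the unitary representations isomorphic to
$X_1^{m_1}\oplus\dots\oplus X_t^{m_t}$, where the $X_j$ are linearly
indecomposable and nonisomorphic, correspond to the unitary representations
of dimension $(m_1,\dots,m_t)$ of a graph without relations. The
correspondence is global and respects isometries and orthogonal sums. It
gives a tame--wild alternative for all classes of representations closed
under isomorphisms, direct sums and summands.

In Section \ref{s3} we prove the main result, Theorem \ref{main}. A complex
representation $A$ is isomorphic to a unitarily indecomposable one if and
only if
\[
\dim\Hom(U,W)+\dim\Hom(W,U)<\sum_i\dim U_i\,\dim W_i
\]
for every decomposition $A\cong U\oplus W$ with nonzero summands (we assume
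$A\neq0$). This condition is in turn equivalent to three conditions that are
read from the matrices of $A$ without decomposing it. Both theorems quoted
above follow. We also find the orthogonal decomposition of an arbitrary $A$
for generic inner products, and the number of parameters in each isomorphism
class.

In particular, $n\times n$ complex matrices $T_1,\dots,T_k$ with $n\ge3$ are
simultaneously similar to matrices without a nontrivial common reducing
subspace if and only if they generate a unital algebra of dimension at least
$3$ and
\begin{equation}\label{tuple}
\rank\,[\,T_1-\lambda_1I\,|\cdots|\,T_k-\lambda_kI\,]+
\rank\begin{bmatrix}T_1-\lambda_1I\\ \vdots\\ T_k-\lambda_kI\end{bmatrix}\ge n
\end{equation}
for all $\lambda_1,\dots,\lambda_k\in\CC$.

In Section \ref{s4} we show that the same criterion, applied to the
complexification, solves the Euclidean problem.

Several of our tools are adapted from other settings. The graph in Section
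\ref{s2} is an analogue of the local quiver of \cite{LBP}. The proof of
Theorem \ref{normal} combines the least squares approach to triangular
factorization (compare \cite{Arv}) with the determinant maximization used for
positive definite completions \cite{GJSW}. Identity \eqref{kac} is the one
used by Kac \cite{Kac} for the fundamental region, and the splitting of nodes
is modelled on \cite{MV}. The existence of inner products that satisfy an
orthoscalarity relation, studied for example in \cite{WY}, is a different
problem.

\section{Unitary representations in an isomorphism class}\label{s2}

The ground field $\FF$ is $\CC$, except in Section \ref{s21}, Lemma
\ref{rank} and Section \ref{s4}, where it may also be $\RR$. Over $\RR$ the
star denotes transposition, and ``unitary'' and ``Hermitian'' mean
``Euclidean'' (``orthogonal'' for matrices) and ``symmetric''.
Representations are given by matrices, and so they carry the standard inner
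products. We write $|A|=\sum_i\dim A_i$ for the {\it total dimension}.

For representations $U$ and $W$, let $\Lin(U,W)=\bigoplus_i\Hom_\FF(U_i,W_i)$.
This space has the inner product $\tr(f^*g)$ and contains the space
$\Hom(U,W)$ of homomorphisms. Put
\begin{equation}\label{q}
q(U,W)=\dim\Hom(U,W)+\dim\Hom(W,U)-\sum_i\dim U_i\,\dim W_i .
\end{equation}
The function $q$ is symmetric and is additive in each argument.

For a fixed $A$ we write
\[
\cL=\Lin(A,A),\qquad \cB=\End(A),\qquad \cH=\{x\in\cL\mid x^*=x\},
\]
and regard $\cL$ as an algebra of block diagonal matrices. A {\it metric} is
a positive definite $h\in\cH$. Let $A_h$ denote $A$ with the inner products
$x^*h_iy$. In orthonormal bases its matrices are
$h_j^{1/2}A_\alpha h_i^{-1/2}$. Every unitary representation isomorphic to
$A$ is isometric to some $A_h$. The isometries $A_{h'}\to A_h$ are the
invertible $b\in\cB$ with $b^*hb=h'$.

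The algebra
\[
C(h)=\{b\in\cB\mid h^{-1}b^*h\in\cB\}
\]
is closed under taking adjoints in $A_h$. By the spectral theorem, $A_h\ne0$
is unitarily indecomposable if and only if all selfadjoint elements of $C(h)$
are scalar. Over $\CC$ this means that $C(h)=\CC$.

\subsection{A normal form of metrics}\label{s21}

We call $A$ {\it adapted} if $\cB=\cD\oplus\cJ$, where $\cJ$ is the radical
and $\cD$ is a subalgebra such that $1\in\cD=\cD^*$. We shall see that every
representation is isomorphic to an adapted one. Let $\mathrm U(\cD)$ be the
group of unitary elements of $\cD$, and put
\begin{align*}
\cN&=\{n\in\cH\mid \tr(nb)=0\text{ for all }b\in\cB\},\\
\Omega&=\{\omega\in1+\cN\mid\omega\text{ is positive definite}\}.
\end{align*}
Thus
\begin{equation}\label{tr}
\tr(\omega b)=\tr b\qquad(\omega\in\Omega,\ b\in\cB),
\end{equation}
and this trace is zero if $b\in\cJ$.

\begin{theorem}\label{normal}
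Let $A$ be adapted.

{\rm(a)} For each $y\in\cN$ there is exactly one $\omega=\omega(y)\in\Omega$
such that $\omega^{-1}-y$ is orthogonal to $\cN$. The mapping
$y\mapsto\omega(y)$ is a real analytic diffeomorphism of $\cN$ onto $\Omega$.

{\rm(b)} Each $A_h$ is isometric to $A_{\omega(y)}$ for some $y\in\cN$.

{\rm(c)} The isometries $A_{\omega(y')}\to A_{\omega(y)}$ are exactly the
$g\in\mathrm U(\cD)$ such that $gy'=yg$.
\end{theorem}

\begin{lemma}\label{unique}
Let $\omega,\omega'\in\Omega$ and $b,c\in\cB$. If $b^*\omega=\omega'c$, then
$b\in\cD$ and $c=b^*$.
\end{lemma}

\begin{proof}
Write $b=b_0+b_1$ with $b_0\in\cD$ and $b_1\in\cJ$. The elements $cb_1$ and
$b_1b_0^*$ lie in $\cJ$. By \eqref{tr},
\[
\tr(b_1^*\omega b_1)=\tr(b^*\omega b_1)-\tr(b_0^*\omega b_1)
=\tr(\omega'cb_1)-\tr(\omega b_1b_0^*)=0 .
\]
Hence $b_1=0$. Since $c^*\omega'=\omega b$, we have $c\in\cD$ too. For each
$x\in\cD$,
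\[
\tr(b^*x)=\tr(\omega xb^*)=\tr(b^*\omega x)=\tr(\omega'cx)=\tr(cx).
\]
Taking $x=(b^*-c)^*$ gives $c=b^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{normal}]
(a) The set $\Omega$ is convex and open in $1+\cN$. It is bounded because
$\tr\omega=\tr1$ on it. The function
$\omega\mapsto\tr(y\omega)-\log\det\omega$ tends to $+\infty$ at the boundary
of $\Omega$, and its Hessian $n\mapsto\tr(\omega^{-1}n\omega^{-1}n)$ is
positive definite. So it has exactly one critical point. Its derivative in
the direction $n\in\cN$ is $\tr((y-\omega^{-1})n)$. Therefore the orthogonal
projection of $\omega^{-1}$ to $\cN$ defines an analytic bijection
$\Omega\to\cN$. The differential of this bijection is invertible, since the
Hessian is nondegenerate.

(b) The function $b\mapsto\tr(b^*hb)$ is a positive definite quadratic form.
It attains its minimum on the affine space $1+\cJ$ at some $b$. Put
$h'=b^*hb$. The set $1+\cJ$ is a group, so comparison of $b$ with
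$b(1+\varepsilon x)$ for small $\varepsilon\in\FF$ shows that
\[
\tr(h'x)=0\qquad(x\in\cJ).
\]
Let $a$ be the orthogonal projection of $h'$ to $\cD$. Then $a=a^*$ and
$\tr(ax)=\tr(h'x)$ for $x\in\cD$. The spectral projections $e$ of $a$ lie in
$\cD$ and satisfy $\tr(ae)=\tr(h'e)>0$. Hence $a$ is positive definite and
$a^{-1/2}\in\cD$. Put $\omega=a^{-1/2}h'a^{-1/2}$. Then
\[
\tr(\omega x)=\tr(h'a^{-1/2}xa^{-1/2}),
\]
which equals $0$ for $x\in\cJ$ and $\tr x$ for $x\in\cD$. So
$\omega\in\Omega$ and $A_\omega\simeq A_h$.

(c) If $g$ is an isometry, then $g^*\omega(y)=\omega(y')g^{-1}$, and so
$g\in\mathrm U(\cD)$ by Lemma \ref{unique}. Conjugation by any
$g\in\mathrm U(\cD)$ preserves $\cB$, $\cN$ and the inner product of $\cH$.
By (a), $g^*\omega(y)g=\omega(g^*yg)$, which equals $\omega(y')$ if and only
if $gy'=yg$.
\end{proof}

\subsection{A reduction to representations of a graph}\label{s22}

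Let $X_1,\dots,X_t$ be pairwise nonisomorphic, linearly indecomposable
complex representations. For $m=(m_1,\dots,m_t)\in\mathbb N_0^t$ put
\[
A(m)=(X_1\otimes I_{m_1})\oplus\dots\oplus(X_t\otimes I_{m_t}).
\]
By the Krull--Schmidt theorem, every representation is isomorphic to one of
this form. Define
\begin{equation}\label{njk}
n_{jk}=\delta_{jk}-q(X_j,X_k).
\end{equation}

\begin{lemma}\label{signs}
{\rm(a)} The orthogonal complement $N_{jk}$ of
$\Hom(X_k,X_j)+\Hom(X_j,X_k)^*$ in $\Lin(X_k,X_j)$ has dimension $n_{jk}$. In
particular, $q(X_j,X_k)\le0$ for $j\ne k$.

{\rm(b)} We have $n_{jj}\ge|X_j|-1$, and $n_{jj}=0$ if $|X_j|=1$.
\end{lemma}

\begin{proof}
(a) An endomorphism of $X_j$ has only one eigenvalue, so it is scalar if it
is Hermitian. Suppose that both $f:X_k\to X_j$ and $f^*$ are homomorphisms.
Then $f^*f$ and $ff^*$ are scalar, so $f$ is zero or an isomorphism. If
$j=k$, then $f+f^*$ and $i(f-f^*)$ are scalar, and hence so is $f$. Thus the
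two subspaces intersect in dimension $\delta_{jk}$.

(b) Let $X_j$ have dimension $(x_1,\dots,x_p)$. The radical of $\End(X_j)$
has codimension one, and it is strictly triangular in suitable bases. So
$2\dim\End(X_j)\le2+\sum x_i(x_i-1)$, that is, $q(X_j,X_j)\le2-|X_j|$. The
last assertion is clear.
\end{proof}

Let $\Gamma=\Gamma(X_1,\dots,X_t)$ be the graph with vertices $1,\dots,t$,
with $n_{jk}$ arrows $k\to j$ for $j<k$, and with $n_{jj}$ loops at $j$. By a
{\it unitary representation of $\Gamma$} we always mean one that assigns
{\it Hermitian} matrices to the loops. No other conditions are imposed.

\begin{theorem}\label{reduction}
There is a mapping $\Phi$ from the unitary representations of $\Gamma$ to the
unitary representations of $Q$, real analytic in each dimension, with the
following properties.

{\rm(a)} $\Phi(Y)\cong A(\dim Y)$. Every unitary representation isomorphic to
$A(m)$ is isometric to $\Phi(Y)$ for some $Y$ of dimension $m$.

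{\rm(b)} The isometries $Y'\to Y$ are in bijection with the isometries
$\Phi(Y')\to\Phi(Y)$.

{\rm(c)} $\Phi(Y\oplus Y')\simeq\Phi(Y)\oplus\Phi(Y')$, and $\Phi(Y)$ is
unitarily indecomposable if and only if $Y$ is.
\end{theorem}

\begin{proof}
For $A=A(m)$ we have
\[
\cL=\bigoplus_{j,k}\Lin(X_k,X_j)\otimes\CC^{m_j\times m_k},\qquad
\cB=\bigoplus_{j,k}\Hom(X_k,X_j)\otimes\CC^{m_j\times m_k}.
\]
The subalgebra $\cD=\bigoplus_j1_{X_j}\otimes\CC^{m_j\times m_j}$ is a
complement to the radical, so $A$ is adapted. The space $\cN=\cN(m)$ consists
of the Hermitian elements of
$\bigoplus N_{jk}\otimes\CC^{m_j\times m_k}$, and $N_{kj}=N_{jk}^*$.

For $j\le k$, choose a basis $\{e_\gamma\}$ of $N_{jk}$ indexed by the arrows
$\gamma:k\to j$ of $\Gamma$. For $j=k$, choose it to consist of Hermitian
elements. Then
\[
y(Y)=\sum_{\gamma\text{ a loop}}e_\gamma\otimes Y_\gamma+
\sum_{\gamma\text{ not a loop}}
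(e_\gamma\otimes Y_\gamma+e_\gamma^*\otimes Y_\gamma^*)
\]
identifies the unitary representations $Y$ of dimension $m$ with the elements
of $\cN(m)$. An element $g=\bigoplus1_{X_j}\otimes S_j$ of $\mathrm U(\cD)$
satisfies $g\,y(Y')=y(Y)\,g$ if and only if $(S_1,\dots,S_t)$ is an isometry
$Y'\to Y$. Put
\[
\Phi(Y)=A(m)_{\omega(y(Y))}.
\]
Statements (a) and (b) follow from Theorem \ref{normal} and the
Krull--Schmidt theorem.

A permutation of coordinates identifies $A(m+m')$ with $A(m)\oplus A(m')$ and
$y(Y\oplus Y')$ with $y\oplus y'$, where $y=y(Y)$ and $y'=y(Y')$. The
diagonal blocks of an element of $\cN(m+m')$ lie in $\cN(m)$ and $\cN(m')$,
and $\cN(m)\oplus\cN(m')\subset\cN(m+m')$. So $\omega(y)\oplus\omega(y')$ has
the property that defines $\omega(y\oplus y')$. This proves the first part of
(c).

Finally, let $\Phi(Y)\simeq U\oplus W$ with nonzero $U$ and $W$. By the
Krull--Schmidt theorem and (a), $U\simeq\Phi(Y')$ and $W\simeq\Phi(Y'')$ for
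some nonzero $Y'$ and $Y''$. Then $Y\simeq Y'\oplus Y''$ by (b).
\end{proof}

The proof uses only the spaces of homomorphisms. Hence it applies without
change to systems of subspaces of a unitary space.

\subsection{Unitarily wild classes}\label{s23}

Let $\mathcal C$ be a class of representations of $Q$ that is closed under
isomorphisms, direct sums and direct summands. An example is the class of all
representations that satisfy a given set of relations. Choose representatives
$X_j$ of the isomorphism classes of its linearly indecomposable members;
there may be infinitely many. Define $n_{jk}$ by \eqref{njk}.

\begin{theorem}\label{wild}
{\rm(a)} If $\sum_kn_{jk}\ge2$ for some $j$, then $\mathcal C$ is unitarily
wild. Namely, there is a mapping $M\mapsto W(M)$ from square matrices to
unitary representations in $\mathcal C$ that preserves orthogonal sums and
such that $W(M)\simeq W(M')$ if and only if $M$ and $M'$ are unitarily
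similar.

{\rm(b)} Otherwise, every unitarily indecomposable representation in
$\mathcal C$ has total dimension at most $2$, and those in one isomorphism
class depend on at most one real parameter.
\end{theorem}

\begin{proof}
(a) There is a finite family whose graph $\Gamma$ has two distinct arrows at
$j$. Write an $n\times n$ matrix as $M=H_1+iH_2$ with Hermitian $H_1,H_2$.
Define $Y(M)$ by putting $\CC^n$ at the ends of the two arrows, the matrices
$\exp H_1$ and $\exp H_2$ on these arrows, and zeros elsewhere. If $S$ is an
isometry $Y(M)\to Y(M')$, then $S_j$ conjugates $\exp2H_\nu$ to
$\exp2H'_\nu$ for $\nu=1,2$, and hence $M$ to $M'$. The converse is clear.
Take $W(M)=\Phi(Y(M))$.

(b) Each component of each graph $\Gamma$ is a vertex, a vertex with one
loop, or $\bullet\!\to\!\bullet$. Apply Theorem \ref{reduction}, the spectral
theorem and the singular value decomposition. The bound on the dimension
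follows from Lemma \ref{signs}(b).
\end{proof}

Such alternatives were obtained earlier for quivers without relations in
\cite[Section 2.3]{Ser}, for finite dimensional algebras in \cite{MT}, and
for posets in \cite{BFKSY}.

\section{Unitarily indecomposable representations}\label{s3}

Let $A$ be a complex representation of dimension $d=(d_1,\dots,d_p)$. Fix a
vertex $i$ and a family $\lambda=(\lambda_\alpha)$ of complex numbers indexed
by the loops at $i$; it is empty if there are no such loops. Put
$A_\alpha^\lambda=A_\alpha-\lambda_\alpha I$ for these loops, and
$A_\alpha^\lambda=A_\alpha$ for the other arrows. Define two subspaces of
$A_i$:
\[
\im_i(\lambda)=\sum_{\alpha\text{ ends at }i}\im A_\alpha^\lambda,\qquad
\Ker_i(\lambda)=\bigcap_{\beta\text{ starts at }i}\Ker A_\beta^\lambda .
\]
An empty sum is $0$ and an empty intersection is $A_i$.

Let $E_i(\lambda)$ be the one-dimensional representation at $i$ whose loops
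are the numbers $\lambda_\alpha$. Every representation of total dimension one
has this form. We have $\Hom(E_i(\lambda),A)=\Ker_i(\lambda)$, and
$\Hom(A,E_i(\lambda))$ is dual to $A_i/\im_i(\lambda)$. Therefore
\begin{equation}\label{qE}
q(E_i(\lambda),A)=\dim\Ker_i(\lambda)-\dim\im_i(\lambda).
\end{equation}

We call $i$ a {\it node} of $A$ if
\[
0\ne\im_i(\lambda)=\Ker_i(\lambda)\ne A_i
\]
for some $\lambda$. This $\lambda$ is unique, since $(A_\alpha^\lambda)^2=0$
for each loop $\alpha$ at $i$.

The {\it split graph} $G(A)$ is defined as follows. Each node $i$ gives two
vertices $i\vin$ and $i\vout$. Each other $i$ with $d_i\ne0$ gives one vertex
$i\vin=i\vout$. An arrow $\alpha:i\to j$ gives an edge between $i\vout$ and
$j\vin$ if $A_\alpha$ is nonzero and, in the case of a loop, nonscalar.

\subsection{The criterion}\label{s31}

Consider three conditions, which depend only on the isomorphism class of $A$.
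\begin{itemize}
\item[(C1)] $\dim\Ker_i(\lambda)\le\dim\im_i(\lambda)$ for all $i$ and
$\lambda$.
\item[(C2)] The graph $G(A)$ is connected.
\item[(C3)] $A$ is not isomorphic to a direct sum of $r\ge2$ copies of a
representation $X$ such that $|X|=2$ and the matrices of $X$ on the loops at
each vertex commute.
\end{itemize}
Condition (C1) can fail only if each $\lambda_\alpha$ is an eigenvalue of
$A_\alpha$. So it amounts to finitely many rank inequalities.

\begin{theorem}\label{main}
The following statements are equivalent for a complex representation $A$ with
$|A|\ge2$.
\begin{itemize}
\item[\rm(i)] $A$ is isomorphic to a unitarily indecomposable representation.
\item[\rm(ii)] $A_h$ is unitarily indecomposable for all metrics $h$ outside
a proper real algebraic subset of $\cH$.
\item[\rm(iii)] $q(U,W)<0$ whenever $A\cong U\oplus W$ with nonzero $U$ and
$W$.
\item[\rm(iv)] $A$ satisfies {\rm(C1)}, {\rm(C2)} and {\rm(C3)}.
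\end{itemize}
\end{theorem}

For example, let $A$ be a representation $\CC\to\CC^2\to\CC$ with two nonzero
mappings. It satisfies (C1) and (C3), and the middle vertex is a node exactly
when the composite mapping is zero. So $A$ satisfies (i) if and only if the
composite is nonzero, although $A$ is linearly decomposable in both cases.

\begin{lemma}\label{forced}
Suppose that $|A|\ge2$ and one of {\rm(C1)--(C3)} fails. Then there are
nonzero $U$ and $W$ such that every $A_h$ is an orthogonal sum of two
representations isomorphic to $U$ and $W$.
\end{lemma}

\begin{proof}
By the Krull--Schmidt theorem, it suffices to find in each $A_h$ a nonzero
proper orthogonal summand whose isomorphism class does not depend on $h$.

1) Let (C1) fail for $i$ and $\lambda$. Then $\Ker_i(\lambda)$ contains a
nonzero vector orthogonal to $\im_i(\lambda)$. It spans an orthogonal summand
isomorphic to $E_i(\lambda)$.

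2) Let (C2) fail. Subtracting scalars from loops, we may assume that
$\lambda=0$ at all nodes. For a node $i$, place the space $\im_i(0)$ at
$i\vin$ and its orthogonal complement at $i\vout$. At the other vertices
place the spaces $A_i$. An arrow that starts at a node $i$ annihilates the
space at $i\vin$. An arrow that ends at a node $j$ has its image in the space
at $j\vin$. Hence the spaces over each component of $G(A)$ form a
subrepresentation, and $A_h$ is the orthogonal sum of these
subrepresentations.

A change of $h$ changes only the complements. The new complement at a node
$i$ is the image of the old one under a mapping $1+f_i$, where $f_i$ maps
$A_i$ into $\im_i(0)$ and annihilates $\im_i(0)$. These mappings, with the
identity at the other vertices, form an automorphism of $A$. So the
isomorphism classes of the summands do not change.

3) Let (C1) hold and let $A\cong X^r$ as in (C3). Suppose that $X$ is
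linearly indecomposable. If it is supported at two vertices, then
$\dim\End(X)=1$. If it is supported at one vertex, then its loops are
commuting $2\times2$ matrices, not all scalar, and $\dim\End(X)=2$. In both
cases $q(X,X)=0$, so $\Gamma(X)$ is a vertex with one loop.

Suppose instead that $X\cong E\oplus E'$ with $|E|=|E'|=1$. By (C1) and
\eqref{qE}, $q(E,X)\le0$. Hence $E$ and $E'$ are nonisomorphic and are
supported at the same vertex. So $\Gamma(E,E')$ is $\bullet\!\to\!\bullet$.

By Theorem \ref{reduction}, $A_h\simeq\Phi(Y)$, where $Y$ is a single
$r\times r$ matrix, Hermitian in the first case. The spectral theorem or the
singular value decomposition splits $Y$ into $r$ matrices of size $1\times1$.
So $A_h$ is an orthogonal sum of $r$ representations isomorphic to $X$.
\end{proof}

\begin{lemma}\label{nodes}
Let $A=U\oplus W$ satisfy {\rm(C1)}, where $U$ and $W$ are nonzero and have
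no common linearly indecomposable summand up to isomorphism. If $q(U,W)=0$,
then $G(A)$ is disconnected.
\end{lemma}

\begin{proof}
We extend all mappings by zero to the total spaces $\bigoplus U_i$ and
$\bigoplus W_i$.

1) The pairing $\tr(gf)$ between $f\in\Lin(U,W)$ and $g\in\Lin(W,U)$ is
nondegenerate. If $f$ and $g$ are homomorphisms, then $gf$ lies in the
radical of $\End(U)$, because there are no common summands. So $\tr(gf)=0$.
Since $q(U,W)=0$, the space $\Hom(W,U)$ is the whole annihilator of
$\Hom(U,W)$.

Take an arrow $\alpha:i\to j$ and a linear mapping $\varphi:W_j\to U_i$. Then
$g=\varphi W_\alpha-U_\alpha\varphi$ belongs to $\Lin(W,U)$, and
\[
\tr(gf)=\tr(\varphi(W_\alpha f-fU_\alpha))=0\qquad(f\in\Hom(U,W)).
\]
Hence $g$ is a homomorphism. The equality $gW_\beta=U_\beta g$ reads
\begin{equation}\label{id1}
\varphi W_\alpha W_\beta-U_\alpha\varphi W_\beta-U_\beta\varphi W_\alpha
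+U_\beta U_\alpha\varphi=0
\end{equation}
for every arrow $\beta$. In the same way, for each linear $\psi:U_j\to W_i$,
\begin{equation}\label{id2}
\psi U_\alpha U_\beta-W_\alpha\psi U_\beta-W_\beta\psi U_\alpha
+W_\beta W_\alpha\psi=0 .
\end{equation}

2) Fix a vertex $i$ with $U_i\ne0\ne W_i$. Let $a$ be a linear combination of
the loops at $i$. By \eqref{id1},
\[
\varphi W_a^2-2U_a\varphi W_a+U_a^2\varphi=0
\qquad\text{for all }\varphi:W_i\to U_i.
\]
Suppose that neither $U_a$ nor $W_a$ is scalar. Then there are vectors
$u\in U_i$, $w\in W_i$ and linear forms $\eta$ on $U_i$, $\xi$ on $W_i$ such
that
\[
\eta u=\xi w=0,\qquad \eta U_au=\xi W_aw=1 .
\]
Put $\varphi=u\xi$, and multiply the identity by $\eta$ on the left and by
$w$ on the right. We get $-2=0$. So $U_a$ or $W_a$ is scalar for each $a$.

A vector space is not a union of two proper subspaces. Hence all loops at $i$
are scalar on $U$, or all are scalar on $W$. Assume the latter. Subtracting
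scalars from the loops of $A$ changes neither the hypotheses nor $G(A)$, so
we may assume that these loops vanish on $W$.

3) Suppose that $W_\alpha\ne0$ for some $\alpha:i\to j$. Then $j\ne i$. For
each $\beta$ that starts at $i$ we have $W_\alpha W_\beta=0$ and
$U_\beta U_\alpha=0$. So \eqref{id1} becomes
\[
U_\alpha\varphi W_\beta+U_\beta\varphi W_\alpha=0
\qquad\text{for all }\varphi:W_j\to U_i .
\]
Taking $\beta=\alpha$ gives $U_\alpha=0$, and then $U_\beta=0$ for all these
$\beta$. Thus the arrows that start at $i$ all vanish on $U$ or all vanish on
$W$.

Suppose next that $W_\alpha\ne0$ for some $\alpha:k\to i$. Then $k\ne i$. For
each $\beta$ that ends at $i$ we have $U_\alpha U_\beta=0$ and
$W_\beta W_\alpha=0$. So \eqref{id2} becomes
\[
W_\alpha\psi U_\beta+W_\beta\psi U_\alpha=0
\qquad\text{for all }\psi:U_i\to W_k .
\]
As before, the arrows that end at $i$ all vanish on $U$ or all vanish on $W$.

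4) The two conclusions of 3) are symmetric in $U$ and $W$. Suppose that both
families of arrows vanish on the same summand, say on $W$. Then $E=E_i(0)$ is
a direct summand of $W$, and $q(E,W)=\dim W_i>0$. By Lemma \ref{signs}(a),
$q(U,W)=0$ is a sum of nonpositive terms, one for each pair of linearly
indecomposable summands. Hence $q(E,U)=0$. So $q(E,A)>0$, contrary to (C1).

Therefore the arrows that start at $i$ vanish on one summand, say $U$, and
the arrows that end at $i$ vanish on the other. Then
\[
\im_i(0)\subset U_i\subset\Ker_i(0),
\]
and (C1) forces equality. So $i$ is a node. Give $i\vin$ the colour $U$ and
$i\vout$ the colour $W$. If the roles of $U$ and $W$ are reversed, reverse
the colours.

5) Do this for every $i$ with $U_i\ne0\ne W_i$. For any other $i$ in the
support, give $i\vin$ and $i\vout$ the colour of the summand that is nonzero
at $i$. Both colours occur. If an arrow $\alpha:i\to j$ is nonzero on $U$,
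then $i\vout$ and $j\vin$ both have the colour $U$, and likewise for $W$. So
no edge of $G(A)$ joins vertices of different colours.
\end{proof}

\begin{lemma}\label{rank}
Let $\FF$ be $\CC$ or $\RR$. Let $\cP_0$ be the set of metrics $h$ for which
$\dim C(h)$ is minimal.

{\rm(a)} $\cP_0$ consists of all metrics outside a proper real algebraic
subset of $\cH$.

{\rm(b)} If $1\in\cP_0$, then $sb-bs\in\cB+\cB^*$ for all $b\in C(1)$ and
$s\in\cH$.

{\rm(c)} If $h\in\cP_0$ and $A_h$ is an orthogonal sum $U\oplus W$, then
$q(U,W)\ge0$.
\end{lemma}

\begin{proof}
(a) Consider the real linear mapping
\[
L_h:\cB\times\cB\to\cL,\qquad L_h(b,c)=hb-c^*h.
\]
It depends linearly on $h\in\cH$. For a metric $h$, its kernel is isomorphic
to $C(h)$. So $\cP_0$ is the set of metrics at which $L_h$ has maximal rank.

(b) We have $\im L_1=\cB+\cB^*$ and
$L_{1+\varepsilon s}(b,b^*)=\varepsilon(sb-bs)$. Choose $z_1,\dots,z_r$ whose
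images under $L_1$ form a basis of $\im L_1$. If $sb-bs\notin\im L_1$, then
$sb-bs$ and the vectors $L_{1+\varepsilon s}z_\nu$ are linearly independent
for small $\varepsilon\ne0$. This contradicts the maximality of the rank.

(c) Passing to orthonormal bases, we may assume that $h=1$. Let $b$ be the
orthogonal projection onto $U$. For $f\in\Lin(U,W)$ and $s=f+f^*$, we have
$sb-bs=f-f^*$. Taking in (b) the block that maps $U$ to $W$, we obtain
\[
\Lin(U,W)=\Hom(U,W)+\Hom(W,U)^*.
\]
Now compare the dimensions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implication (iii)$\Rightarrow$(ii) follows from Lemma \ref{rank}, and
(ii)$\Rightarrow$(i) is trivial. Lemma \ref{forced} gives
(i)$\Rightarrow$(iv). It remains to prove (iv)$\Rightarrow$(iii).

Let $A=A(m)$ as in Section \ref{s22}, with all $m_j>0$. The graph $\Gamma$ is
connected. Indeed, otherwise we could group the summands by the components of
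$\Gamma$, and Lemma \ref{nodes} would contradict (C2). Moreover,
\begin{equation}\label{fund}
q(X_j,A)\le0\qquad(1\le j\le t).
\end{equation}
If $|X_j|=1$, this is (C1). If $|X_j|\ge2$, then $q(X_j,X_k)\le0$ for all $k$
by Lemma \ref{signs}.

Suppose that $A\cong U\oplus W$ with nonzero $U,W$ and $q(U,W)\ge0$. Then
$U\cong A(u)$ and $W\cong A(m-u)$ for some $u$. Put $\tau_j=u_j/m_j\in[0,1]$.
Since
\[
\tau_j(1-\tau_k)=\tau_j(1-\tau_j)+\tau_j(\tau_j-\tau_k),
\]
we have
\begin{equation}\label{kac}
q(U,W)=\sum_j\tau_j(1-\tau_j)\,m_j\,q(X_j,A)
-\sum_{j<k}n_{jk}m_jm_k(\tau_j-\tau_k)^2 .
\end{equation}
By \eqref{fund}, every term on the right must vanish. As $\Gamma$ is
connected, all $\tau_j$ are equal. Their common value lies strictly between
$0$ and $1$. Hence $m_j\ge2$ and $q(X_j,A)=0$ for all $j$. The last equality
means that
\[
m_j=\sum_kn_{jk}m_k .
\]
Choose $j$ with minimal $m_j$. The sum then has only one nonzero term, and in
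it $n_{jk}=1$ and $m_k=m_j$. The same applies to $k$. By connectedness, one of
two cases occurs:
\begin{itemize}
\item $t=1$ and $n_{11}=1$. Put $X=X_1$.
\item $t=2$, $n_{12}=1$, $n_{11}=n_{22}=0$ and $m_1=m_2$. Put
$X=X_1\oplus X_2$.
\end{itemize}
In both cases $A\cong X^{m_1}$ and $q(X,X)=0$, and $|X|=2$ by Lemma
\ref{signs}(b).

If $X$ is supported at two vertices, then its loops are $1\times1$ matrices.
If it is supported at one vertex, then $\dim\End(X)=2$. Its loops then lie in
the centralizer of a nonscalar $2\times2$ matrix, which is commutative.
Either way (C3) fails, a contradiction.
\end{proof}

The proof also describes the representations that do not satisfy the
criterion.

\begin{corollary}\label{generic}
For each complex representation $A\ne0$ there are representations
$A^{(1)},\dots,A^{(r)}$, unique up to isomorphism and order, such that

{\rm(a)} every $A_h$ is an orthogonal sum of representations isomorphic to
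$A^{(1)},\dots,A^{(r)}$;

{\rm(b)} for a dense set of metrics $h$, these summands are unitarily
indecomposable.

\noindent They are found by repeating the three splittings in the proof of
Lemma \ref{forced}.
\end{corollary}

\begin{proof}
Apply Lemma \ref{forced} until each summand has total dimension one or
satisfies (C1)--(C3). This gives (a). By Theorem \ref{main}(ii), an
arbitrarily small change of the metric on each summand makes it unitarily
indecomposable. This gives (b).

The decomposition of a unitary representation into unitarily indecomposable
summands is unique up to isometry and order \cite[Theorem 3.1]{Ser}. So each
of two lists with properties (a) and (b) refines the other, and the lists
coincide.
\end{proof}

\subsection{The set of dimensions}\label{s32}

Relations between the arrows are preserved by isomorphisms. Hence Theorem
\ref{main} has the following consequence, in which inner products no longer
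appear in the condition.

\begin{corollary}\label{dims}
Let $Q$ be a quiver with an arbitrary set of relations, and let
$\sum d_i\ge2$. A unitarily indecomposable representation of dimension $d$
that satisfies the relations exists if and only if some representation of
dimension $d$ satisfies the relations and {\rm(C1)--(C3)}.\hfill$\Box$
\end{corollary}

In general, this set of dimensions depends on the coefficients of the
relations in an essential way. Take several arrows $1\to2$ and several arrows
$2\to3$, with any system of bilinear equations between the two groups as the
relations. Then $(1,1,1)$ belongs to the set if and only if the system has a
solution $(x,y)$ with $x\ne0$ and $y\ne0$.

Let us derive the results mentioned in the Introduction.
\medskip

(i) {\it Quivers without relations} \cite[Theorem 3.2]{Ser}. Let
$\sum d_i\ge2$, and replace $Q$ by the support of $d$. Condition (C2) implies
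that $Q$ is connected. At a vertex without loops, (C1) says that the matrix
of all incoming arrows and the matrix of all outgoing arrows have ranks whose
sum is at least $d_i$. This implies $(dM_Q)_i\ge d_i$. At a vertex with a
loop the last inequality is automatic. If $Q$ is $\bullet\!\to\!\bullet$,
then (C1) and (C3) leave only $d=(1,1)$.

Conversely, let $Q$ be connected, let $dM_Q\ge d$, and let the matrices of
$A$ be generic. At a vertex without loops, both ranks are maximal, and (C1)
holds. At a vertex with a loop, the loop has simple eigenvalues. For
$d_i\ge2$ this gives $\dim\Ker_i(\lambda)\le1\le\dim\im_i(\lambda)$. For
$d_i=1$, (C1) follows from the presence of a nonzero arrow between $i$ and
another vertex.

There are no nodes, because the loops have simple eigenvalues and the product
of two consecutive arrows is nonzero. So (C2) holds. Finally, a direct sum as
in (C3) cannot have a loop with simple eigenvalues. If it has two arrows
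$\alpha,\beta$ between its two vertices, then $A_\alpha,A_\beta$ are linearly
dependent or $A_\beta A_\alpha$ is scalar, which is not generic. So (C3) fails
only if $Q$ is $\bullet\!\to\!\bullet$ and $d=(r,r)$ with $r\ge2$.
\medskip

(ii) {\it Tuples of matrices}. Let $Q$ have one vertex and $k$ loops, and let
$A=(T_1,\dots,T_k)$ have dimension $n\ge3$. Then (C1) is \eqref{tuple}.
Condition (C2) always holds, since at a node some loop is nonscalar.

If (C3) fails, then the $T_j$ generate a unital algebra of dimension at most
$2$. Conversely, suppose that they do and that (C1) holds. Then this algebra
is spanned by $I$ and a matrix $T$ that satisfies a quadratic equation, and
$\rank(T-\mu I)\ge n/2$ for all $\mu$. By the Jordan form, $T$ is similar to
a direct sum of $n/2$ equal $2\times2$ matrices, so (C3) fails. This proves
the statement about \eqref{tuple}. The case $k=1$ is Hsin's theorem
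\cite{Hsin}.

\subsection{The number of parameters}\label{s33}

\begin{theorem}\label{param}
Let $A$ of dimension $d$ satisfy the conditions of Theorem \ref{main}. The
isometry classes of the unitarily indecomposable representations isomorphic
to $A$ form a connected real analytic manifold of real dimension
\[
1+\sum_id_i^2-2\dim\End(A).
\]
\end{theorem}

\begin{proof}
Let $A=A(m)$ and $\mathrm U(m)=\prod_j\mathrm U(m_j)$. By Theorem
\ref{reduction}, the set in question is $\cN_0/\mathrm U(m)$, where
$\cN_0\subset\cN(m)$ consists of the unitarily indecomposable representations
of $\Gamma$. We have
\[
\dim_\RR\cN(m)=\sum_{j,k}n_{jk}m_jm_k=\sum_jm_j^2-q(A,A).
\]
The complement of $\cN_0$ is the union, over all decompositions $m=u+w$ with
nonzero $u$ and $w$, of the sets of conjugates of $\cN(u)\oplus\cN(w)$ under
$\mathrm U(m)$. Each of these sets is closed and semialgebraic. The subspace
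$\cN(u)\oplus\cN(w)$ is stable under $\mathrm U(u)\times\mathrm U(w)$, so the
codimension of the set is at least
\[
2\sum_{j,k}n_{jk}u_jw_k-2\sum_ju_jw_j=-2q(A(u),A(w)).
\]
This number is at least $2$ by Theorem \ref{main}(iii). Hence $\cN_0$ is
open, dense and connected.

The stabilizer of a point of $\cN_0$ consists of scalars. So the compact
group $\mathrm U(m)/\mathrm U(1)$ acts freely on $\cN_0$, and the quotient is
a manifold of dimension $1-q(A,A)$.
\end{proof}

Count each complex parameter in \cite[Theorem 3.3]{Ser} as two real ones. The
total obtained there for all representations of dimension $d$ is then
$1+\sum d_i^2-2\varphi_Q(d)$, where
\[
\varphi_Q(d)=\dim\End(A)-\dim\operatorname{Ext}^1(A,A)
\]
is the Tits form. Theorem \ref{param} tells how many of these parameters lie
in each isomorphism class.

\section{Euclidean representations}\label{s4}

In this section $A$ is a real representation of dimension $d$. Metrics,
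endomorphisms and the spaces $\cL,\cB,\cH$ are real. We write $A^\CC$ for the
complexification. Complexification does not change $q$, and it transforms
$C(h)$ into $C(h)\otimes\CC$.

\subsection{A reduction to the complex criterion}

\begin{theorem}\label{real}
The following statements are equivalent for a real representation $A$ with
$|A|\ge2$.
\begin{itemize}
\item[\rm(i)] For some metric $h$, the Euclidean representation $A_h$ is
orthogonally indecomposable.
\item[\rm(ii)] $A^\CC$ satisfies {\rm(C1)--(C3)}.
\item[\rm(iii)] For all metrics $h$ outside a proper algebraic subset of
$\cH$, the complexification of $A_h$ is unitarily indecomposable.
\end{itemize}
\end{theorem}

\begin{lemma}\label{absolute}
If $h\in\cP_0$ and $A_h$ is orthogonally indecomposable, then $C(h)=\RR$.
\end{lemma}

\begin{proof}
We may assume that $h=1$. All symmetric elements of $\cB$ are scalar. Suppose
that $C(1)\ne\RR$. Then $C(1)$ contains a skew-symmetric element $K\ne0$. The
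element $K^TK$ is scalar, so we may assume that $K^2=-1$.

For a subspace $\mathcal M\subset\cL$, let $\mathcal M^-$ be the set of its
elements that anticommute with $K$. In suitable orthonormal bases, $K$ and
the elements of $\cL^-$ have at each vertex the forms
\[
\begin{bmatrix}0&I\\-I&0\end{bmatrix}\qquad\text{and}\qquad
\begin{bmatrix}F&G\\G&-F\end{bmatrix},
\]
with arbitrary $F$ and $G$. The second matrix is symmetric (skew-symmetric)
if and only if $F$ and $G$ are. So, if $\mathcal S$ is the space of
skew-symmetric elements of $\cL$, then
\begin{equation}\label{count}
\dim\cH^-=\dim\mathcal S^-+|A| .
\end{equation}

The mapping $b\mapsto b-b^T$ from $\cB^-$ to $\mathcal S^-$ is injective.
Indeed, an element of its kernel is a scalar that anticommutes with $K$.

On the other hand, let $s\in\cH^-$. Then $s'=-\frac12sK$ is symmetric and
$s'K-Ks'=s$. By Lemma \ref{rank}(b), $s\in\cB+\cB^T$. Since $s$ is symmetric,
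$s=b+b^T$ for some $b\in\cB$. Since $KsK=s$, we may replace $b$ by
$\frac12(b+KbK)\in\cB^-$. So $b\mapsto b+b^T$ maps $\cB^-$ onto $\cH^-$.

We obtain $\dim\cH^-\le\dim\cB^-\le\dim\mathcal S^-$, contrary to
\eqref{count}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
Statement (iii) implies (i) trivially, and it implies (ii) by Theorem
\ref{main}. We show that each of (i) and (ii) gives some $h\in\cP_0$ with
orthogonally indecomposable $A_h$. By Lemma \ref{absolute}, the minimal
dimension of $C(h)$ is then $1$, and (iii) follows from Lemma \ref{rank}(a).

Assume (ii). By Theorem \ref{main}(iii), $q(U,W)<0$ for every nontrivial real
decomposition $A\cong U\oplus W$. By Lemma \ref{rank}(c), every $h\in\cP_0$
has the required property.

Assume (i). The set of metrics with orthogonally decomposable $A_h$ is closed
in the set of all metrics. Indeed, let $h_\nu\to h$, and let $e_\nu\in\cB$ be
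a nontrivial idempotent that is selfadjoint for $h_\nu$. The sequence $e_\nu$
is bounded. Any of its limit points is an idempotent in $\cB$ that is
selfadjoint for $h$ and has trace between $1$ and $|A|-1$. Thus the
complementary set is open. It is nonempty by (i), so it meets the dense set
$\cP_0$.
\end{proof}

In particular, Corollary \ref{dims} holds for Euclidean representations and
real relations, provided that the representation satisfying (C1)--(C3) is
required to be real. Applied to real matrices in general position, this gives
the equality of the two sets of dimensions in \cite[Theorem 4.1(c)]{Ser}.

\subsection{The number of parameters}

\begin{theorem}
The isometry classes of the Euclidean representations isomorphic to $A$ are
in bijection with the orbits of a compact group acting linearly on a real
vector space. If $A$ satisfies the conditions of Theorem \ref{real}, then the
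classes with unitarily indecomposable complexification form an open dense
subset of this orbit space. This subset is a manifold of dimension
\[
\frac12\sum_id_i(d_i+1)-\dim\End(A).
\]
\end{theorem}

\begin{proof}
Write $A\cong\bigoplus X_j^{m_j}$ with nonisomorphic linearly indecomposable
real $X_j$. By Wedderburn's principal theorem, the radical of $\End(X_j)$ has
a complement $\mathbb K_j$ that is a unital subalgebra isomorphic to $\RR$,
$\CC$ or $\mathbb H$. Choose inner products in the spaces of $X_j$ that are
invariant under the compact group of elements of norm one in $\mathbb K_j$.
This group spans $\mathbb K_j$, so $\mathbb K_j^T=\mathbb K_j$ in orthonormal
bases. We may therefore assume that $A$ is adapted, with
$\cD=\bigoplus\mathbb K_j^{m_j\times m_j}$. By Theorem \ref{normal}, the
isometry classes are the orbits of $\mathrm U(\cD)$ on $\cN$.

Assume the conditions of Theorem \ref{real}. Then $\cP_0$ consists of the
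metrics with $C(h)=\RR$, and it meets $\Omega$ by Theorem \ref{normal}(b). By
Lemma \ref{rank}(a), $\cP_0\cap\Omega$ is open and dense in $\Omega$. The
stabilizers of its points are $\{\pm1\}$. So its quotient by $\mathrm U(\cD)$
is a manifold of dimension $\dim\cN-\dim\mathrm U(\cD)$.

The space $\cN$ is the orthogonal complement in $\cH$ of the image of the
mapping $b\mapsto b+b^T$ on $\cB$. By Lemma \ref{unique} with
$\omega=\omega'=1$, the kernel of this mapping lies in $\cD$. It is therefore
the Lie algebra of $\mathrm U(\cD)$. Hence
\[
\dim\cN-\dim\mathrm U(\cD)=\dim\cH-\dim\cB .\qedhere
\]
\end{proof}

\end{document}
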